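\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{Ass}{Assumption}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\mb}{\overline m}
\newcommand{\Rb}{\overline R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fL}{\mathfrak L}
\newcommand{\bL}{\mathbf L}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

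\title{Coalescence below the critical generations for randomly biased walks on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a diffusive or sub-diffusive randomly biased walk on a Galton--Watson tree, and we count the $k$-tuples of visited vertices that lie in a window of generations and satisfy a hereditary constraint. Kagan proved a law of large numbers for this count in an elliptic environment with exponent $\kappa>2k$. We give a necessary and sufficient condition on the window for this law to hold. It is valid for every $k$, under an $L\log L$ assumption and with no condition on $\kappa$. We also treat the windows that lie too low for this law. There the limit is given by a cascade measure whose parameter moves from $1$ to $0$ as the window descends. This describes the volume and the genealogy of the range in all generations below the critical ones.
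\end{abstract}

\section{Introduction}

\subsection{The randomly biased walk and its range}

Under a probability $\Pb$, let $\cE=(\T,(V(x))_{x\in\T})$ be a real-valued branching random walk with root $e$ and $V(e)=0$. The number $N$ of children of $e$ is almost surely finite, and $\Eb[N]>1$. For a vertex $x$, we write $|x|$ for its generation, $x^*$ for its parent and $x_i$ for its ancestor in generation $i$. The relation $x\le y$ means that $x$ is an ancestor of $y$ or equals $y$, and $x\wedge y$ is the last common ancestor of $x$ and $y$. Vertices carry Ulam--Harris labels, and a quantity attached to a label absent from $\T$ is zero. Let $\T_j$ be generation $j$, and let $\cF_j$ be the $\sigma$-field of the environment up to that generation.

Add a parent $e^*$ to the root and give the edge $\{x^*,x\}$ the conductance $e^{-V(x)}$. The randomly biased walk $(X_t)_{t\ge0}$ of Lyons and Pemantle \cite{LP} is the walk on this network started at $e$. Its quenched law is $\P^{\cE}$ and its annealed law is $\P$. A star, as in $\Pb^*$ and $\P^*$, indicates conditioning on the survival of $\T$. Put
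\[
\psi(t)=\log\Eb\Big[\sum_{|x|=1}e^{-tV(x)}\Big],\qquad W_j=\sum_{|x|=j}e^{-V(x)}.
\]
The following assumption is in force throughout the paper.

\begin{Ass}\label{A1}
We have $\psi(1)=0$, $\Eb[\sum_{|x|=1}|V(x)|e^{-V(x)}]<\infty$,
\[
\mu:=\Eb\Big[\sum_{|x|=1}V(x)e^{-V(x)}\Big]>0\qquad\text{and}\qquad \Eb[W_1\log_+W_1]<\infty .
\]
\end{Ass}

The walk is then recurrent (see \cite{LP}, or the remark after \eqref{rec}). Its regimes are usually classified by $\kappa=\inf\{t>1:\psi(t)=0\}\in(1,\infty]$: under moment conditions, it is diffusive if $\kappa>2$ and sub-diffusive if $\kappa\le2$. Our theorems do not involve $\kappa$.

Let $\cR_t$ be the set of vertices of $\T$ visited up to time $t$, and let $T^s$ be the time of the $s$-th visit to $e^*$, with $T^0=0$. These times cut the trajectory into excursions, whose ranges are i.i.d.\ under $\P^{\cE}$. We fix sequences of integers $s_n\to\infty$ and $1\le\ell_n\le\fL_n$ with $\fL_n\to\infty$, and set
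\[
I_n=\{\ell_n,\dots,\fL_n\},\quad \bL_n=|I_n|,\quad \cD_n(t)=\{x\in\cR_t:|x|\in I_n\},\quad \cD_n=\cD_n(T^{s_n}).
\]
We write $M_n(s)=\E|\cD_n(T^s)|$ and $M_n=M_n(s_n)$.

\subsection{Genealogy of vertices sampled in the range}

For $k\ge1$, let $\Delta^k$ be the set of tuples $\bx=(x^{(1)},\dots,x^{(k)})\in\T^k$ such that $x^{(i)}\not\le x^{(j)}$ whenever $i\ne j$. For $\cD\subset\T$, put $\Delta^k(\cD)=\Delta^k\cap\cD^k$ and
\[
\cA^k(\cD,f)=\sum_{\bx\in\Delta^k(\cD)}f(\bx).
\]
Thus $\cA^k(\cD,f)/\cA^k(\cD,1)$ is the mean of $f$ over a uniform sample from $\cD$. Following \cite{K1}, we call a bounded function $f:\Delta^k\to[0,\infty)$ \emph{hereditary} if there is an integer $\mathfrak g$ with the following property: whenever $p\ge\mathfrak g$ and the coordinates of $\bx$ have $k$ distinct ancestors in generation $p$, we have $f(\bx)=f(x^{(1)}_p,\dots,x^{(k)}_p)$. Every bounded nonnegative function of the coalescence generations $(|x^{(i)}\wedge x^{(j)}|)_{i<j}$ is hereditary.

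The main theorem of Kagan \cite[Theorem 1.1]{K1} states that, for $s_n=n^{1/2}$ and $f$ hereditary, $\cA^k(\cD_n,f)/(s_n\bL_n)^k$ converges in probability to an explicit function of the environment. It assumes $\kappa>2k$, moments of order larger than $\kappa$, and a deterministic lower bound on the increments of $V$. It also requires that $\ell_n$ exceed a large multiple of $\log n$, and that $\fL_n/s_n$ tend to zero faster than the inverse of some iterated logarithm. The version at a fixed time \cite[Theorem 1.2]{K1} needs $\kappa>4k$ and loses a power of $n$ in the bound on $\fL_n$.

Later work concerns the critical generations. For $\kappa>2$, Kagan \cite{K3} obtained a Feller diffusion as the limit of the sizes of the generations of order $s$ of $\cR_{T^s}$, with estimates reaching down to generation $s^{1/2}$. He also described the coalescence of two vertices taken in a generation of order $s$. Local times in critical generations are treated for $\kappa>1$ in \cite{K2}.

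\subsection{The small generations: general results}

When $\psi(\theta)<\infty$, let $(S_j)$ be, under $\Pb_\theta$, the random walk started at $0$ with
\[
\Eb_\theta[g(S_1)]=\Eb\Big[\sum_{|x|=1}e^{-\theta V(x)-\psi(\theta)}g(V(x))\Big].
\]
Set $H=\sum_{j\ge0}e^{-S_j}$ and $c_\infty=\Eb_1[1/H]$. The cascade measure of parameter $\theta$ is the measure on the rays of $\T$ which gives the rays through $u$ the mass
\begin{equation}\label{nu}
\nu_\theta(u)=\lim_{j\to\infty}\sum_{|x|=j,\ x\ge u}e^{-\theta V(x)-j\psi(\theta)}.
\end{equation}
Its total mass is $W_\infty(\theta)=\nu_\theta(e)$, and we write $W_\infty=W_\infty(1)$. For hereditary $f$, let
\begin{equation}\label{Ainf}
\cA^k_\infty(f,\theta)=\lim_{j\to\infty}\sum_{\bx\in\Delta^k(\T_j)}f(\bx)\prod_{i=1}^ke^{-\theta V(x^{(i)})-j\psi(\theta)}.
\end{equation}
Lemma \ref{tuples} shows that this limit exists almost surely in all the cases we use, and that $\cA^k_\infty(1,\theta)=W_\infty(\theta)^k$.

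The height of the admissible windows is governed by the function
\[
\Phi(s)=\Eb\Big[W_1\min\Big(1,\frac{HW_1}{s}\Big)\un_{\{H\le s\}}\Big],
\]
where $H$ has its $\Pb_1$-law and is independent of $W_1$. Let $U_n$ be uniform on $I_n$ and independent of $S$. Our lower and upper conditions are
\begin{gather}
S_{U_n}-\log s_n\longrightarrow+\infty\quad\text{in $\Pb_1$-probability},\tag{L}\label{L}\\
\fL_n\,\Phi(s_n)\longrightarrow0.\tag{U}\label{U}
\end{gather}

\begin{theo}\label{T1}
If \eqref{L} and \eqref{U} hold, then for every $k\ge1$ and every hereditary $f$, in $\P^*$-probability,
\begin{equation}\label{main1}
\frac{\cA^k(\cD_n,f)}{(s_n\bL_n)^k}\longrightarrow c_\infty^k\,\cA^k_\infty(f,1).
\end{equation}
Conversely, if \eqref{main1} holds for $f=1$ and one value of $k$, then \eqref{L} and \eqref{U} hold.
\end{theo}

The $L\log L$ condition is exactly what makes the limit nonzero \cite{Big,Lyo}. To go below the threshold \eqref{L}, we add the corresponding condition at $\theta=0$.

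\begin{Ass}\label{A2}
$\Eb[N\log_+N]<\infty$.
\end{Ass}

Now $\psi$ is finite on $[0,1]$. Put $\mu_0=-\psi'(0+)\in[\mu,\infty]$. For $a\in[0,\infty]$, define
\[
\vartheta(a)=\begin{cases}1&\text{if }a\le\mu,\\
\text{the solution $\theta\in(0,1)$ of }\psi'(\theta)=-a&\text{if }\mu<a<\mu_0,\\
0&\text{otherwise.}\end{cases}
\]

\begin{theo}\label{T2}
Suppose that Assumption \ref{A2} holds and that $(\log s_n)/\fL_n\to a\in[0,\infty]$. Let $\theta=\vartheta(a)$. If \eqref{U} holds, then for every $k\ge1$ and every hereditary $f$, in $\P^*$-probability,
\begin{equation}\label{main2}
\frac{\cA^k(\cD_n,f)}{M_n^k}\longrightarrow\cA^k_\infty(f,\theta).
\end{equation}
Conversely, \eqref{main2} for $f=1$ and one value of $k$ implies \eqref{U}. Condition \eqref{U} is automatic if $a>0$.
\end{theo}

There is no condition on $\ell_n$ here, and $(\log s_n)/\fL_n$ can always be made to converge by passing to a subsequence.

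Both theorems extend to other times. Let $\mathsf s(t)=\max\{s:T^s\le t\}$ be the number of excursions completed at time $t$.

\begin{theo}\label{T3}
Let $(\tau_n)$ be arbitrary finite random times, let $k\ge1$ and let $f$ be hereditary.

\emph{(i)} Suppose that \eqref{U} holds for $(s_n)$, that \eqref{L} holds for a sequence $s_n'\ge s_n$, and that $\P^*(s_n\le\mathsf s(\tau_n)<s_n')\to1$. Then, in $\P^*$-probability,
\[
\cA^k(\cD_n(\tau_n),f)/(\mathsf s(\tau_n)\bL_n)^k\longrightarrow c_\infty^k\cA^k_\infty(f,1).
\]

\emph{(ii)} Suppose that the hypotheses of Theorem \ref{T2} hold, including \eqref{U}, and that $\log(\mathsf s(\tau_n)/s_n)$ is tight under $\P^*$. Then, in $\P^*$-probability,
\[
\cA^k(\cD_n(\tau_n),f)/M_n(\mathsf s(\tau_n))^k\longrightarrow\cA^k_\infty(f,\theta).
\]
\end{theo}

\subsection{The small generations: examples}

We first make the two conditions explicit under the moment assumptions of \cite{Hu}.

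\begin{Ass}\label{A3}
We have $\psi(t)<\infty$ for some $t>1$, and $\Eb[W_1^{\min(\kappa,2)}]<\infty$. If $\kappa\le2$, we also have $\Eb[\sum_{|x|=1}e^{-\kappa V(x)}\max(-V(x),0)]<\infty$.
\end{Ass}

Let $\sigma^2$ be the variance of $S_1$ under $\Pb_1$. Let $\mathcal N$ be a standard Gaussian variable independent of the environment.

\begin{coro}[\textbf{Admissible windows}]\label{C1}
Under Assumption \ref{A3}, condition \eqref{U} is equivalent to
\[
\fL_n=o(s_n^{\kappa-1})\ \text{ if }\kappa<2,\qquad \fL_n=o(s_n/\log s_n)\ \text{ if }\kappa=2,\qquad \fL_n=o(s_n)\ \text{ if }\kappa>2.
\]
Condition \eqref{L} holds if $\liminf\mu\ell_n/\log s_n>1$, and also if $\fL_n/\log s_n\to\infty$. When $0<\sigma^2<\infty$, it is equivalent to $(\mu U_n-\log s_n)/\sqrt{\log s_n}\to+\infty$ in probability.
\end{coro}

In particular, the conclusion of \cite[Theorem 1.1]{K1} holds for all $k$ as soon as $\kappa>2$ and $\fL_n=o(n^{1/2})$, without ellipticity, and this bound on $\fL_n$ cannot be relaxed.

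\begin{coro}[\textbf{Volume of logarithmic generations}]\label{C2}
Suppose that Assumption \ref{A2} holds, that $\ell_n\to\infty$ and that $(\log s_n)/\ell_n\to a$. Let $R_n=|\cR_{T^{s_n}}\cap\T_{\ell_n}|$. The following limits hold in $\P^*$-probability.

\emph{(i)} If $a>\mu_0$, then $R_n/\Eb[N]^{\ell_n}\to W_\infty(0)$.

\emph{(ii)} Suppose that $\mu<a<\mu_0<\infty$ and that $S_1$ is not supported on an arithmetic progression. With $\theta=\vartheta(a)$ and $\theta_n=\vartheta((\log s_n)/\ell_n)$,
\[
\frac{\sqrt{\ell_n}\,R_n}{s_n^{\theta_n}e^{\ell_n\psi(\theta_n)}}\longrightarrow\frac{\Gamma(1-\theta)\,\Eb_\theta[H^{-\theta}]}{\theta\sqrt{2\pi\psi''(\theta)}}\,W_\infty(\theta).
\]

\emph{(iii)} If $0<\sigma^2<\infty$ and $(\mu\ell_n-\log s_n)/(\sigma\sqrt{\ell_n})\to y\in\mathbb R$, then $R_n/s_n\to c_\infty\P(\mathcal N\le y)W_\infty$.
\end{coro}

\begin{coro}[\textbf{Full genealogy}]\label{C3}
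Assume \eqref{U}. Assume also either \eqref{L}, in which case we put $\theta=1$, or the hypotheses of Theorem \ref{T2}. Given the environment and the walk, sample a tuple uniformly in $\Delta^k(\cD_n)$. The conditional law of its coalescence generations converges in total variation, in $\P^*$-probability, to the law of the coalescence generations of $k$ independent rays with distribution $\nu_\theta/W_\infty(\theta)$. The latter generations are almost surely finite.
\end{coro}

So all coalescences take place near the root. For the sub-diffusive walk, this was predicted at the end of the introduction of \cite{K1}.

\begin{coro}[\textbf{The range at time $n$}]\label{C4}
Under Assumption \ref{A3}, let $s_n$ be the integer part of $n^{1/\kappa}$, $(n\log n)^{1/2}$ or $n^{1/2}$, according as $\kappa<2$, $\kappa=2$ or $\kappa>2$. Suppose that $\fL_n=o(n/s_n)$ and take $\tau_n=n$. The conclusion of Theorem \ref{T3}(i) holds under \eqref{L}, and that of Theorem \ref{T3}(ii) holds under the hypotheses of Theorem \ref{T2}. In both cases Corollary \ref{C3} holds for $\cD_n(n)$. If $\kappa>2$ and \eqref{L} holds, then in law under $\P^*$,
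\[
\frac{\cA^k(\cD_n(n),f)}{(n^{1/2}\bL_n)^k}\longrightarrow\frac{\cA^k_\infty(f,1)}{W_\infty^k}\big(c_\infty c_0^{1/2}|\mathcal N|\big)^k,\qquad c_0=\frac{\Eb[W_1^2]-e^{\psi(2)}}{1-e^{\psi(2)}}.
\]
\end{coro}

\subsection{From the tiny to the critical generations}

The tiny generations of \cite{K1} are those which the walk visits entirely, as determined by Andreoletti and Debs \cite{AD}. Theorem \ref{T2} fills the interval between them and the small generations. After $s$ excursions, the genealogy is that of the Galton--Watson tree itself up to generation $(\log s)/\mu_0$. It then runs through the measures $\nu_\theta$, and it is given by $\nu_1$ from generation $(\log s)/\mu$ on. The law of large numbers stops at the scale $1/\Phi(s)$, which under Assumption \ref{A3} is the critical scale of \cite{K2,K3}. We do not treat the slow regime $\mu=0$, for which see \cite{AC}.

The martingales $W_\infty(\theta)$ play a similar role at logarithmic levels of nested occupancy schemes; see Bertoin \cite{Ber} and Iksanov and Mallein \cite{IM}. In those models each ball occupies one box per level, whereas one excursion may visit many vertices of a generation.

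Our proofs replace the high moments of \cite{K1} by first moments computed conditionally on one ancestral line, in the manner of Lyons \cite{Lyo}. The parameter $\theta$ comes from the Gibbs conditioning principle, for which see Csisz\'ar \cite{Csi}. The necessity of \eqref{U} uses the branching property of edge local times \cite{AR} and a concave recursion of the kind studied in \cite{HS,Hu,Rou}.

In Section \ref{S2} we state two propositions and derive the theorems and corollaries from them. The propositions are proved in Section \ref{S3}.

\section{Proofs of the theorems and corollaries}\label{S2}

We often drop the index $n$, and $c,C$ denote positive constants independent of $n$. On extinction the range is bounded and the limits in Theorems \ref{T1} and \ref{T2} vanish, so for these theorems convergence in probability under $\P$ and under $\P^*$ are equivalent.

\subsection{Notation and two propositions}

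Put $\alpha_x=e^{V(x^*)-V(x)}$, $r_x=\sum_{e\le z\le x}e^{V(z)}$ and $H_x=e^{-V(x)}r_x\ge1$. Since $r_x$ is the resistance between $e^*$ and $x$, the quenched probabilities of visiting $x$ in one excursion and in $s$ excursions are
\[
p_x=1/r_x=e^{-V(x)}/H_x\qquad\text{and}\qquad q_x=1-(1-p_x)^s.
\]
In particular,
\begin{equation}\label{qx}
\frac{\min(1,se^{-V(x)})}{2H_x}\le q_x\le\min(1,se^{-V(x)}).
\end{equation}
Define
\[
m(s,\ell)=\Eb\sum_{|x|=\ell}q_x,\qquad \mb(s,\ell)=\Eb\sum_{|x|=\ell}\min(1,se^{-V(x)}),
\]
the second for all real $s>0$. The function $m(\cdot,\ell)$ is nondecreasing, concave and zero at $0$, and $M_n(s)=\sum_{\ell\in I_n}m(s,\ell)$. Moreover,
\begin{equation}\label{chern}
m(s,\ell)\le\mb(s,\ell)\le s^te^{\ell\psi(t)}\qquad(0\le t\le1).
\end{equation}

For $|x|=\ell$ and $1\le i\le\ell$, let $\cB_i$ be the set of children of $x_{i-1}$ other than $x_i$, and let
\[
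\gamma_i=(\zeta_i,\xi_i,N_i)=\Big(V(x_i)-V(x_{i-1}),\ \sum_{y^*=x_{i-1}}\alpha_y,\ |\cB_i|+1\Big).
\]
We extend $\Pb_\theta$ to pairs (environment, vertex of generation $\ell$) by
\[
\Eb_\theta[F]=\Eb\sum_{|x|=\ell}e^{-\theta V(x)-\ell\psi(\theta)}F(\cE,x).
\]
By the branching property the $\gamma_i$ are i.i.d.\ under $\Pb_\theta$, and we extend them to an infinite sequence when convenient. We identify $S_i=V(x_i)$ and write $H_i=H_{x_i}$. Then $H_i$ has the law of $\sum_{r=0}^ie^{-S_r}$, which increases to $H$.

Let $\cS$ be the $\sigma$-field generated by $x$, the sets $\cB_i$, and the potentials of the $x_i$ and of their brothers. Given $\cS$, the subtrees rooted at the brothers, with shifted potentials, are independent copies of $\cE$. This remains true under any law with an $\cS$-measurable density.

Biggins' theorem \cite{Big,Lyo} says that \eqref{nu} converges in $L^1(\Pb)$, with $W_\infty(\theta)>0$ on survival, provided $\theta\psi'(\theta)<\psi(\theta)$ and $\sum_{|x|=1}e^{-\theta V(x)}$ is in $L\log L$. For $\theta=0$ this is the Kesten--Stigum theorem. It applies to $\theta=1$ by Assumption \ref{A1}. Under Assumption \ref{A2} it applies to every $\theta\in[0,1]$, because $\psi'(\theta)\le-\mu$, $\psi(\theta)\ge\mu(1-\theta)$ and $\sum_{|x|=1}e^{-\theta V(x)}\le N+W_1$.

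\begin{prop}\label{P1}
Let $s\to\infty$ and $\ell\to\infty$ along sequences satisfying one of the following conditions:
\begin{itemize}
\item[\emph{(A)}] $\liminf m(s,\ell)/s>0$, $\ell\Phi(s)\to0$ and $\theta=1$;
\item[\emph{(B)}] Assumption \ref{A2} holds, $(\log s)/\ell\to a\in(0,\infty]$ and $\theta=\vartheta(a)$.
\end{itemize}
Then $\liminf m(s,\ell)/\mb(s,\ell)>0$. Moreover, for every label $u$, the number $R_u$ of vertices $x\ge u$ in $\cR_{T^s}\cap\T_\ell$ satisfies $R_u/m(s,\ell)\to\nu_\theta(u)$ in $L^1(\P)$.
\end{prop}

\begin{prop}\label{P2}
If \eqref{L} holds and $|\cD_n|/(s_n\bL_n)\to c_\infty W_\infty$ in $\P$-probability, then \eqref{U} holds.
\end{prop}

We also use two facts from Lemma \ref{crit}: condition \eqref{U} holds if $\fL_n=O(\log s_n)$, and it is unchanged when $s_n$ is replaced by $\lfloor cs_n\rfloor$.

\subsection{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

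We begin with three lemmas that do not depend on the propositions.

\begin{lemm}\label{mean}
We have $\limsup M_n/(s_n\bL_n)\le c_\infty$. This ratio tends to $c_\infty$ if and only if \eqref{L} holds, and in that case $m(s_n,U_n)/s_n\to c_\infty$ in probability.
\end{lemm}

\begin{proof}
For $s\ge2$, the quantity $sp-1+(1-p)^s=p\sum_{i<s}(1-(1-p)^i)$ lies between $\frac18sp\min(1,sp)$ and $sp\min(1,sp)$. Hence, up to universal constants,
\[
\Eb_1\Big[\frac1{H_\ell}\Big]-\frac{m(s,\ell)}s\asymp\Eb_1\Big[\frac1{H_\ell}\min\Big(1,\frac{se^{-S_\ell}}{H_\ell}\Big)\Big].
\]
Average over $\ell\in I_n$. Since $U_n\to\infty$ in probability, $\Eb_1[1/H_{U_n}]\to c_\infty$. Since $H_{U_n}$ is tight and at least $1$, the average of the right side tends to $0$ if and only if $s_ne^{-S_{U_n}}\to0$ in probability. All the claims follow.
\end{proof}

\begin{lemm}\label{cramer}
Under Assumption \ref{A2}, if $\ell\to\infty$, $(\log s)/\ell\to a$ and $\theta=\vartheta(a)$, then $\mb(s,\ell)=s^\theta e^{\ell\psi(\theta)-o(\ell)}$.
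\end{lemm}

\begin{proof}
With $Y=S_\ell-\log s$,
\[
\mb(s,\ell)=s^\theta e^{\ell\psi(\theta)}\,\Eb_\theta\big[e^{-\theta Y^--(1-\theta)Y^+}\big].
\]
If $a<\infty$, the law of large numbers and the definition of $\vartheta$ give $(\theta Y^-+(1-\theta)Y^+)/\ell\to0$ in $\Pb_\theta$-probability. If $a=\infty$, then $\theta=0$ and the expectation is at least $\Pb_0(S_1\le(\log s)/\ell)^\ell=e^{-o(\ell)}$.
\end{proof}

\begin{lemm}\label{tuples}
Let $\theta=1$, or let $\theta\in[0,1]$ under Assumption \ref{A2}. For hereditary $f$, the limit \eqref{Ainf} exists almost surely, and it equals $W_\infty(\theta)^k$ for $f=1$. If $\omega_n$ are random finite measures on $\T$ such that $\omega_n\{x:x\ge u\}\to\nu_\theta(u)$ in probability for every $u$, then in probability
\[
\sum_{\bx\in\Delta^k}f(\bx)\prod_{i=1}^k\omega_n(x^{(i)})\longrightarrow\cA_\infty^k(f,\theta).
\]
\end{lemm}

\begin{proof}
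The sequence $\eta_j=\max_{|u|=j}\nu_\theta(u)$ is nonincreasing. If $W'$ has the $\Pb$-law of $W_\infty(\theta)$ and is independent of $S$, then
\[
\eps\,\Pb(\eta_j>\eps)\le\Eb\sum_{|u|=j}\nu_\theta(u)\un_{\{\nu_\theta(u)>\eps\}}=\Eb_\theta\big[W'\un_{\{W'>\eps e^{\theta S_j+j\psi(\theta)}\}}\big]\longrightarrow0.
\]
So $\eta_j\to0$ almost surely. By passing to subsequences, we may assume that the hypothesis on $\omega_n$ holds almost surely for all $u$. Call $A_n$ the sum in the statement, and let
\[
B_j(f)=\sum_{\boldsymbol u\in\Delta^k(\T_j)}f(\boldsymbol u)\prod_{i=1}^k\nu_\theta(u^{(i)}).
\]
Let $j\ge\mathfrak g$. By heredity, the contribution to $A_n$ of the tuples with $k$ distinct ancestors in generation $j$ tends to $B_j(f)$. The $\omega_n^{\otimes k}$-mass of all the other tuples of $\T^k$ tends to $W_\infty(\theta)^k-B_j(1)\le k^2W_\infty(\theta)^{k-1}\eta_j$. Thus $\limsup_n|A_n-B_j(f)|\to0$ as $j\to\infty$. It follows that $A_n$ and $B_j(f)$ converge to a common limit, which is $W_\infty(\theta)^k$ for $f=1$. The choice $\omega_n=\sum_{|x|=n}e^{-\theta V(x)-n\psi(\theta)}\delta_x$ identifies this limit with \eqref{Ainf}.
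\end{proof}

Write $D_n(u,t)=|\{x\in\cD_n(t):x\ge u\}|$. By Lemmas \ref{mean} and \ref{tuples}, the direct parts of Theorems \ref{T1} and \ref{T2} follow from
\begin{equation}\label{cyl}
D_n(u,T^{s_n})/M_n\longrightarrow\nu_\theta(u)\quad\text{in }L^1(\P),\text{ for every }u.
\end{equation}
To prove \eqref{cyl}, it suffices to find sets $J_n\subset I_n$ such that $\sum_{\ell\in I_n\setminus J_n}m(s_n,\ell)=o(M_n)$, and such that every sequence of generations chosen in the $J_n$, along any subsequence of indices, has a further subsequence to which Proposition \ref{P1} applies with the given $\theta$. Indeed, the convergence in Proposition \ref{P1} is then uniform over $\ell\in J_n$, and we can sum over $\ell$.

\begin{proof}[Proof of Theorem \ref{T1}]
Assume \eqref{L} and \eqref{U}, and let $J_n=\{\ell\in I_n:m(s,\ell)\ge c_\infty s/2\}$. By Lemma \ref{mean}, $|I_n\setminus J_n|=o(\bL)$. As $m(s,\ell)\le s$, these generations contribute $o(M_n)$. For fixed $\ell$ we have $m(s,\ell)/s\le\Eb_1[\min(1,e^{S_\ell}/s)]\to0$, so $\min J_n\to\infty$. Case (A) therefore applies on $J_n$, and \eqref{cyl} holds with $\theta=1$.

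For the converse, a vertex has at most $\bL$ ancestors in the window, itself included. Hence $0\le|\cD_n|^k-\cA^k(\cD_n,1)\le k^2\bL|\cD_n|^{k-1}$, and so
\[
|\cD_n|-k^2\bL\le\cA^k(\cD_n,1)^{1/k}\le|\cD_n|.
\]
Thus \eqref{main1} with $f=1$ gives $|\cD_n|/(s\bL)\to c_\infty W_\infty$ in probability. Fatou's lemma gives $\liminf M_n/(s\bL)\ge c_\infty$. Then \eqref{L} follows from Lemma \ref{mean}, and \eqref{U} from Proposition \ref{P2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $a=0$, then $U_n/\log s_n\to\infty$ in probability. So \eqref{L} holds, $M_n\sim c_\infty s\bL$, and both directions follow from Theorem \ref{T1}.

Let $a>0$. Then $\fL=O(\log s)$ and \eqref{U} holds. By Proposition \ref{P1} and Lemma \ref{cramer},
\[
M_n\ge m(s,\fL)=s^\theta e^{\fL\psi(\theta)-o(\fL)}.
\]
Put $\ell^*=\min(\fL,(\log s)/\mu)$. We claim that for every $\eps\in(0,1)$,
\begin{equation}\label{low}
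\sum_{\ell\le(1-\eps)\ell^*}m(s,\ell)=o(M_n).
\end{equation}
If $a>\mu$, then $\psi(\theta)>0$, and \eqref{low} follows from \eqref{chern} with $t=\theta$. If $a\le\mu$, then $M_n\ge s^{1-o(1)}$. Since $\psi'(1-)=-\mu$, there is $t<1$ with $(1-\eps)\psi(t)<\mu(1-t)$. For this $t$, \eqref{chern} bounds each of the $O(\log s)$ terms in \eqref{low} by $s^{1-c}$. This proves the claim.

Choose $\eps_n\to0$ so slowly that \eqref{low} still holds, and let $J_n=\{\ell\in I_n:\ell>(1-\eps_n)\ell^*\}$. Then $\min J_n\to\infty$. For $\ell\in J_n$, every limit point $a'$ of $(\log s)/\ell$ lies in $[a,\max(a,\mu)]$, so $\vartheta(a')=\theta$. Case (B) now gives \eqref{cyl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Fix $u$. For $i\le s_n'$, let $Y_i^+$ count the vertices $x\ge u$ with $|x|\in I_n$ that excursion $i$ visits. Let $Y_i^-$ count those among them that no other excursion of index at most $s_n'$ visits. For $s\le s_n'$,
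\[
\sum_{i\le s}Y_i^-\le D_n(u,T^s)\le\sum_{i\le s}Y_i^+.
\]
Moreover, $\E[Y_1^+-Y_1^-]\le\bL\,\Eb_1[\min(1,s_n'e^{-S_{U_n}})]=o(\bL)$. Condition \eqref{L} also holds for $s_n$. So by \eqref{cyl} and Lemma \ref{mean}, both averages $(s\bL)^{-1}\sum_{i\le s}Y_i^\pm$, taken at $s=s_n$, converge to $c_\infty\nu_1(u)$ in $L^1(\P)$.

Given $\cE$, each family $(Y_i^\pm)_{i\le s_n'}$ is exchangeable, so its averages form a backward martingale in $s$. Doob's inequality yields, in probability,
\[
\max_{s_n\le s\le s_n'}\Big|\frac{D_n(u,T^s)}{s\bL}-c_\infty\nu_1(u)\Big|\longrightarrow0 .
\]
Since $T^{\mathsf s(\tau_n)}\le\tau_n<T^{\mathsf s(\tau_n)+1}$ and $D_n(u,\cdot)$ is nondecreasing, Lemma \ref{tuples} concludes the proof.

(ii) Fix $\eps>0$ and let $s^{(i)}=\lfloor(1+\eps)^is_n\rfloor$ for $i\in\mathbb Z$. Each of these sequences satisfies \eqref{U} and has the same $a$, so \eqref{cyl} holds for each. By concavity, $M_n(s^{(i)})\le M_n(s^{(i+1)})\le(1+2\eps)M_n(s^{(i)})$ for large $n$. By tightness, if $K$ is large, then with high probability $s^{(i)}\le\mathsf s(\tau_n)<s^{(i+1)}$ for some $|i|\le K$. On this event,
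\[
\frac1{1+2\eps}\frac{D_n(u,T^{s^{(i)}})}{M_n(s^{(i)})}\le\frac{D_n(u,\tau_n)}{M_n(\mathsf s(\tau_n))}\le(1+2\eps)\frac{D_n(u,T^{s^{(i+1)}})}{M_n(s^{(i+1)})}.
\]
The middle term therefore tends to $\nu_\theta(u)$ in probability, and Lemma \ref{tuples} applies.
\end{proof}

\subsection{Proofs of Corollaries \ref{C1} to \ref{C4}}

\begin{proof}[Proof of Corollary \ref{C1}]
If $\kappa>2$, then $\Eb_1[H]=1/(1-e^{\psi(2)})<\infty$ and $s\Phi(s)\to\Eb[W_1^2]\,\Eb_1[H]$.

If $\kappa\le2$, then $\Eb_1[e^{-(\kappa-1)S_1}]=1$ and $\Eb_1[e^{-(\kappa-1)S_1}S_1^-]<\infty$. Under these conditions the Kesten--Grincevi\v cius--Goldie theorem gives $\Pb_1(H>t)\asymp t^{1-\kappa}$ for $t\ge1$; see \cite{Gol}, and \cite{Gri} for the arithmetic case. Hence $\Eb_1[H\un_{\{H\le s\}}]$ is of order $s^{2-\kappa}$ if $\kappa<2$, and of order $\log s$ if $\kappa=2$. Now
\[
\Eb[W_1\min(1,W_1)]\,\Eb_1[H\un_{\{H\le s\}}]\le s\Phi(s)\le\Eb[W_1^2]\,\Eb_1[H\un_{\{H\le s\}}].
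\]
This gives $\Phi(s)\asymp(\log s)/s$ for $\kappa=2$, and $\Phi(s)\ge cs^{1-\kappa}$ for $\kappa<2$. In the latter case $\Eb_1[\min(1,Hw/s)]\le C(w/s)^{\kappa-1}$ for all $w>0$, so $\Phi(s)\le C\Eb[W_1^\kappa]s^{1-\kappa}$.

The sufficient conditions for \eqref{L} follow from the law of large numbers. If $0<\sigma^2<\infty$, the central limit theorem shows that \eqref{L} is equivalent to $(\mu U_n-\log s_n)/\sqrt{U_n}\to+\infty$ in probability. This is equivalent to the stated condition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
By Theorem \ref{T2} with $\fL_n=\ell_n$, we only need an equivalent of $m=m(s,\ell)$.

(i) We have $m=\Eb[N]^\ell\,\Eb_0[q_x]$. Under $\Pb_0$, the variable $H_\ell$ is tight and $se^{-S_\ell}\to\infty$ in probability. So $\Eb_0[q_x]\to1$.

(iii) We have $m/s=\Eb_1[H_\ell^{-1}q_x/(sp_x)]$. Since $|S_\ell-\log s|\to\infty$ in probability and $H_\ell$ is tight, we may replace $q_x/(sp_x)$ by $\un_{\{S_\ell>\log s\}}$. Up to an error that is uniformly small in probability for large $K$, $H_\ell$ depends only on the last $K$ increments. It is therefore asymptotically independent of $(S_\ell-\mu\ell)/\sqrt\ell$, and $m/s\to c_\infty\P(\mathcal N\le y)$.

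(ii) Let $G(v)=\Eb|\{x\in\T_\ell:V(x)\le v\}|=e^{\ell\psi(0)}\Pb_0(S_\ell\le v)$. Petrov's theorem \cite{Pet} states that, uniformly for $v/\ell$ in compact subsets of $(\mu,\mu_0)$,
\[
G(v)\sim\frac{e^{tv+\ell\psi(t)}}{t\sqrt{2\pi\ell\psi''(t)}},\qquad t=\vartheta(v/\ell).
\]
This value of $t$ minimizes the exponent, so $G(\log s+y)/G(\log s)\to e^{\theta y}$. This ratio is at most $C(1+|y|)e^{\theta_ny}$: use Petrov's estimate for $|y|\le\eps\ell$, and $G(v)\le e^{\theta_nv+\ell\psi(\theta_n)}$ otherwise. Hence
\[
\mb(s,\ell)=\int_0^\infty G(\log s+y)e^{-y}\,dy\sim\frac{G(\log s)}{1-\theta}.
\]
Let $\Qb$ be the law \eqref{Qbar} below. Under $\Qb$, the variable $Y=S_\ell-\log s$ thus converges in law, with limiting density $\theta(1-\theta)\min(1,e^{-y})e^{\theta y}$. For an interval $J$ of positive length, $\Qb(\,\cdot\mid Y\in J)$ is exchangeable and has a bounded density with respect to $\Qb$. By reversal of the increments, Lemma \ref{gibbs} and Lemma \ref{line}(b), the law of $H_\ell$ under this conditional measure tends to the $\Pb_\theta$-law of $H$. So $Y$ and $H_\ell$ are asymptotically independent. By bounded convergence,
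\[
\frac m{\mb}=\Qb\Big[\frac{q_x}{\min(1,e^{-Y})}\Big]\to\theta(1-\theta)\int_{\mathbb R}\Eb_\theta\big[1-e^{-e^{-y}/H}\big]e^{\theta y}dy=(1-\theta)\Gamma(1-\theta)\Eb_\theta[H^{-\theta}].
\]
Thus $m\sim\Gamma(1-\theta)\Eb_\theta[H^{-\theta}]\,G(\log s)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
Let $f$ be the indicator that the coalescence generations take prescribed values. Then $f$ is hereditary, so $\cA^k(\cD_n,f)/\cA^k(\cD_n,1)\to\cA^k_\infty(f,\theta)/W_\infty(\theta)^k$ in $\P^*$-probability. The proof of Lemma \ref{tuples} shows that $\cA^k_\infty(f,\theta)=\lim_jB_j(f)$. The limit is therefore the probability of the prescribed values for $k$ independent rays. These countably many probabilities sum to one because $\eta_j\to0$. Convergence in total variation follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
Let $\Lambda_n$ be the number of visits to $e$ up to time $n$, and let $p=\P^{\cE}(X_1=e^*)$. Hu \cite[Corollary 1.2]{Hu} proved that, $\Pb^*$-almost surely, $\Lambda_n/s_n$ is tight in $(0,\infty)$ under $\P^{\cE}$. He also proved that for $\kappa>2$ it converges in law under $\P^{\cE}$ to $c_0^{1/2}|\mathcal N|/(pW_\infty)$. The strong law of large numbers gives $\mathsf s(n)/\Lambda_n\to p$. Hence $\log(\mathsf s(n)/s_n)$ is tight under $\P^*$.

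By Corollary \ref{C1}, the condition $\fL_n=o(n/s_n)$ is \eqref{U}, so Theorem \ref{T3}(ii) applies. Under \eqref{L}, choose $K_n\to\infty$ so slowly that $s_n/K_n\to\infty$, that \eqref{U} holds for $\lfloor s_n/K_n\rfloor$, and that \eqref{L} holds for $\lfloor K_ns_n\rfloor$. Then Theorem \ref{T3}(i) applies. The proof of Corollary \ref{C3} is unchanged. The last assertion follows from the quenched convergence of $\mathsf s(n)/n^{1/2}$ to $c_0^{1/2}|\mathcal N|/W_\infty$.
\end{proof}

\section{Proofs of Propositions \ref{P1} and \ref{P2}}\label{S3}

\subsection{The function $\Phi$}

Put $\xi_i'=\xi_i-e^{-\zeta_i}=\sum_{y\in\cB_i}\alpha_y$, and
\[
\Sigma_\ell=\sum_{i=1}^\ell H_{i-1}\xi_i,\qquad\Sigma'_\ell=\sum_{i=1}^\ell H_{i-1}\xi_i'.
\]
These sums will measure how many vertices an excursion visits together with $x$. Under $\Pb_1$, the variable $\xi_1$ has the size-biased law of $W_1$, so $\Eb_1[\log_+\xi_1]<\infty$. Almost surely, therefore, $\log_+\xi_i=o(i)$ and $S_i/i\to\mu$. It follows that
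\begin{equation}\label{series}
\sum_{i\ge1}e^{-S_{i-1}}\xi_i<\infty\quad\text{and}\quad\Sigma_\ell\le e^{o(\ell)}\qquad\Pb_1\text{-almost surely.}
\end{equation}

\begin{lemm}\label{crit}
Along sequences $s\to\infty$ and $\ell\to\infty$, the following are equivalent:
\begin{itemize}
\item[\emph{(i)}] $\ell\Phi(s)\to0$;
\item[\emph{(ii)}] $\Sigma_\ell/s\to0$ in $\Pb_1$-probability;
\item[\emph{(iii)}] $\Sigma'_\ell/s\to0$ in $\Pb_1$-probability.
\end{itemize}
In particular, \emph{(i)} holds if $\ell=O(\log s)$, and it is unchanged when $s$ is replaced by $\lfloor cs\rfloor$.
\end{lemm}

\begin{proof}
For $h\ge1$, let $H_i^h=H_i+(h-1)e^{-S_i}$. This is the Markov chain $H_i^h=1+e^{-\zeta_i}H^h_{i-1}$ started at $h$. Put
\[
\chi(h,\xi)=\min(1,h\xi/s)\un_{\{h\le s\}},\qquad G^h=\sum_{i=1}^\ell\chi(H^h_{i-1},\xi_i).
\]
We write $H_i^*$ and $G^*$ when the starting point is an independent copy of $H$. The chain is then stationary, so $\Eb_1[G^*]=\ell\Phi(s)$.

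Assume (i). Then the event $\{H_0^*\le s,\ G^*<1/2\}$ has probability tending to one. On this event, if $s\ge2$, the inequality $H_i^*\le1+H^*_{i-1}\xi_i$ shows by induction that $H_{i-1}^*\le s$ and $H^*_{i-1}\xi_i<s/2$ for all $i\le\ell$. Hence $\Sigma_\ell/s\le G^*$ there, which gives (ii). Clearly (ii) implies (iii).

Assume (iii). Let $c_i$ be the increments of $i\mapsto\min(1,s^{-1}\sum_{r<i}H_r)$. Then $c_i$ is independent of $\xi_i'$, $c_i\le H_{i-1}/s$ and $\sum_ic_i\le1$. Therefore
\[
\Eb_1[\min(1,\Sigma'_\ell/s)]\ge\Eb_1\sum_{i\le\ell}c_i\min(1,\xi_i')=\Eb_1[\min(1,\xi_1')]\ \Eb_1\Big[\min\Big(1,\frac1s\sum_{r<\ell}H_r\Big)\Big].
\]
The first factor on the right is positive because $\Pb(N\ge2)>0$. Since $\Sigma_{\ell-1}\le\Sigma'_\ell+\sum_{r<\ell}H_r$, we obtain (ii) for $\ell-1$. As (i) is the same for $\ell$ and $\ell-1$, it remains to show that (ii) implies (i).

By (ii) and \eqref{series}, both $G^1$ and $G^*$ tend to $0$ in probability. Let $g=\sup_{h\ge1}\Eb_1[G^h]\le\ell$. Apply the Markov property at the first index at which the partial sum exceeds $1$. For $G=G^1$ or $G=G^*$, this gives
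\begin{equation}\label{stop}
\Eb_1[G]\le\Eb_1[\min(G,2)]+\Pb_1(G>1)\,g=o(1)(1+g).
\end{equation}
Since $\mu>0$, the mean number of visits of $S$ to an interval of length one is bounded by a constant $C_0$. The function $\chi(\cdot,\xi)$ is subadditive, so for every $h$,
\[
\Eb_1[G^h]-\Eb_1[G^1]\le\Eb_1\sum_{i\ge1}\chi\big((h-1)e^{-S_{i-1}},\xi_i\big)\le C_0\sum_{r\ge0}\Eb_1[\min(1,e^{-r}\xi_1)]\le C.
\]
With \eqref{stop}, this gives $g\le C+o(1)(1+g)$. So $g$ is bounded, and \eqref{stop} yields $\Eb_1[G^*]\to0$, which is (i).

The last assertions follow from (ii) and \eqref{series}.
\end{proof}

\subsection{The ancestral line of a visited vertex}

In this subsection and the next, we work under (A) or (B) and write $m=m(s,\ell)$, $\mb=\mb(s,\ell)$.

Since $\inf_i\Pb_1(S_i\ge\mu i/2)>0$, we have, for all $r>0$ and $i\ge0$,
\[
\mb(r,i)=\Eb_1[\min(e^{S_i},r)]\ge c\min(r,e^{\mu i/2}).
\]
Thus $\mb\to\infty$, and in case (B) we have $\mb\ge e^{c\ell}$ for large $n$. The inequality $\min(1,vw)\ge\min(1,v)\min(1,w)$ and the branching property give $\mb(s,\ell)\ge\mb(s/t,i)\,\mb(t,\ell-i)$. Consequently,
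\begin{equation}\label{key}
\frac{\mb(t,\ell-i)}{\mb(s,\ell)}\le C\Big(\frac ts+e^{-\mu i/2}\Big)\qquad(t>0,\ 0\le i\le\ell).
\end{equation}

Define a probability on pairs (environment, vertex) by
\begin{equation}\label{Qbar}
\Qb[F]=\frac1{\mb}\,\Eb\sum_{|x|=\ell}\min(1,se^{-V(x)})F(\cE,x).
\end{equation}
Its density with respect to $\Pb_\theta$ is a function of $S_\ell$, so $\gamma_1,\dots,\gamma_\ell$ are exchangeable under $\Qb$. This density is at most $s^\theta e^{\ell\psi(\theta)}/\mb$. It is therefore bounded in case (A), and it is at most $e^{o(\ell)}$ in case (B) by Lemma \ref{cramer}.

\begin{lemm}\label{gibbs}
Fix $j\ge1$ and $K\ge0$. Let $\Q'$ be probabilities, depending on $n$, with $\Q'\le e^{o(\ell)}\Pb_\theta$, under which $\gamma_1,\dots,\gamma_{\ell-K}$ are exchangeable. Then the $\Q'$-law of $(\gamma_1,\dots,\gamma_j)$ converges in total variation to its $\Pb_\theta$-law.
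\end{lemm}

\begin{proof}
Form $b=\lfloor(\ell-K)/j\rfloor$ disjoint blocks of length $j$ among the first $\ell-K$ steps. Given a measurable set $B$, let $F$ be the proportion of blocks lying in $B$. By exchangeability, $\Q'[F]=\Q'((\gamma_1,\dots,\gamma_j)\in B)$. Hoeffding's inequality gives
\[
\Q'(|F-\Eb_\theta[F]|>\eps)\le2e^{o(\ell)-2\eps^2b}.
\]
So $\Q'[F]-\Eb_\theta[F]\to0$, uniformly in $B$.
\end{proof}

\begin{lemm}\label{line}
Let $F_j=\mb^{-1}\sum_{j<i\le\ell}\sum_{y\in\cB_i}\mb(se^{-V(y)},\ell-i)$. For every $\eta>0$,
\begin{itemize}
\item[\emph{(a)}] $\Qb(\Sigma_\ell>\eta\mb)\to0$;
\item[\emph{(b)}] $\lim_{j\to\infty}\limsup_n\Qb\big(F_j+\sum_{j<i\le\ell}e^{-S_i}>\eta\big)=0$.
\end{itemize}
\end{lemm}

\begin{proof}
In case (A), we have $\Qb\le C\Pb_1$ and $\mb\ge cs$, so (a) follows from Lemma \ref{crit}. Since $\mb(t,\cdot)\le t$, the variable in (b) is at most $C\sum_{i>j}e^{-S_{i-1}}\xi_i$. So (b) follows from \eqref{series}.

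Consider case (B). By \eqref{key} with $i=1$, for $g\ge0$,
\[
\Qb[g(\gamma_1)]\le C\,\Eb\sum_{|y|=1}(1+e^{-V(y)})\,g(V(y),W_1,N).
\]
Let $g_1(\gamma)=\log(\xi+N)\ge0$ and $g_2(\gamma)=\min(\zeta,b)$, where $b>0$ is so large that $\beta:=\Eb_\theta[g_2(\gamma_1)]>0$. We have $|g_2|\le b+g_1$ and $\Eb[(N+W_1)\log_+(N+W_1)]<\infty$. Hence $g_1(\gamma_1)$ and $g_2(\gamma_1)$ are uniformly integrable under the laws $\Qb$, and integrable under $\Pb_\theta$.

For $g\in\{g_1,g_2\}$, put $\Delta_i=\sum_{r\le i}(g(\gamma_r)-\Eb_\theta[g(\gamma_1)])$. By exchangeability, $(\Delta_i/i)_{i\le\ell}$ is a backward martingale under $\Qb$. Doob's inequality, Lemma \ref{gibbs} and uniform integrability give
\[
\limsup_n\Qb\Big(\max_{K\le i\le\ell}|\Delta_i|/i>\eps\Big)\le\frac{\Eb_\theta|\Delta_K|}{\eps K}.
\]
The right side tends to $0$ as $K\to\infty$, and the first $K$ steps are tight by Lemma \ref{gibbs}. So for all $\eps,\delta>0$ there is $B$ with the following property: for large $n$, with $\Qb$-probability at least $1-\delta$, we have $|\Delta_i|\le\eps i+B$ for all $i\le\ell$ and both choices of $g$. On this event, with a constant $C$ depending on $\eps$ and $\delta$,
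\[
\xi_i+N_i\le Ce^{2\eps i},\qquad e^{-(S_i-S_r)}\le Ce^{-\beta(i-r)+2\eps i}\qquad(0\le r\le i\le\ell,\ i\ge1).
\]
Thus $H_i\le Ce^{2\eps i}$ and $\Sigma_\ell\le Ce^{4\eps\ell}$. As $\mb\ge e^{c\ell}$, a small $\eps$ gives (a). On the same event, \eqref{key} bounds the variable in (b) by
\[
C\sum_{j<i\le\ell}\big(e^{-S_{i-1}}\xi_i+N_ie^{-\mu i/2}\big)\le C\sum_{i>j}\big(e^{-(\beta-4\eps)i}+e^{-(\mu/2-2\eps)i}\big).
\]
For small $\eps$ this tends to $0$ as $j\to\infty$, which proves (b).
\end{proof}

\subsection{The range in one generation}

\begin{proof}[Proof of Proposition \ref{P1}]
Let $H_\ell^{[K]}=\sum_{i=\ell-K}^\ell e^{S_i-S_\ell}$. By exchangeability, under $\Qb$,
\begin{equation}\label{rev}
\big(H^{[K]}_\ell,\ H_\ell-H^{[K]}_\ell\big)\ \text{ has the law of }\ \Big(\sum_{0\le i\le K}e^{-S_i},\ \sum_{K<i\le\ell}e^{-S_i}\Big).
\end{equation}
So $H_\ell$ is tight under $\Qb$, by Lemmas \ref{gibbs} and \ref{line}(b). Now \eqref{qx} gives $m/\mb\ge\Qb[1/(2H_\ell)]\ge c$, which is the first assertion.

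Let $\Rb_u=\E^{\cE}[R_u]=\sum_{|x|=\ell,\,x\ge u}q_x$. We compare $R_u$ with $\Rb_u$, then $\Rb_u$ with its conditional mean given $\cF_j$, and finally we identify that mean.

\medskip\noindent\emph{Step 1: fluctuations of the walk.}
For $x,y\in\T_\ell$, let $p_{xy}$ be the quenched probability that one excursion visits both. Started from $x$, the walk reaches $y\ne x$ before $e^*$ with probability $r_{x\wedge y}/r_y$. Distinguishing which vertex is reached first, we get $p_{xy}\le2r_{x\wedge y}p_xp_y$. The quenched covariance of $\un_{\{x\in\cR_{T^s}\}}$ and $\un_{\{y\in\cR_{T^s}\}}$ is
\[
(1-p_x-p_y+p_{xy})^s-(1-p_x-p_y+p_xp_y)^s\le sp_{xy}(1-p_x)^{s-1}\le q_x\,\frac{p_{xy}}{p_x}.
\]
Here we used $p_{xy}\le p_y$, and the fact that $sp_x(1-p_x)^{s-1}$ is the probability that exactly one excursion visits $x$. The sum of these upper bounds over $y\in\T_\ell$ is at most $q_xK_x$, where
\[
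K_x=1+2\sum_{y\in\T_\ell\setminus\{x\}}r_{x\wedge y}e^{-V(y)}.
\]
The part of $R_u$ coming from the vertices with $K_x\le\eps\mb$ therefore has quenched variance at most $\eps\mb\,\Rb_e$. Bounding the other part by its mean, we obtain
\[
\E|R_u-\Rb_u|\le\sqrt\eps\,\mb+2\mb\,\Qb(K_x>\eps\mb).
\]
Since $\psi(1)=0$, we have $\Qb[K_x\mid\cS]=1+2\Sigma_\ell'$. The conditional Markov inequality and Lemma \ref{line}(a) show that $\Qb(K_x>\eps\mb)\to0$. Hence
\begin{equation}\label{st1}
\E|R_u-\Rb_u|=o(m).
\end{equation}

\medskip\noindent\emph{Step 2: fluctuations of the environment above generation $j$.}
Fix $j\ge|u|$. Then $\Rb_u=\sum_{|v|=j,\,v\ge u}\Rb_v$. The terms are independent given $\cF_j$, because $q_x$ depends only on the potential along the ancestral line of $x$. Truncating them at $\eps\mb$ and arguing as in Step 1, we get
\[
\Eb\big|\Rb_u-\Eb[\Rb_u\mid\cF_j]\big|\le\sqrt\eps\,\mb+2\Eb\sum_{|v|=j}\Rb_v\un_{\{\Rb_v>\eps\mb\}}\le\sqrt\eps\,\mb+2\mb\,\Qb(\Rb_{x_j}>\eps\mb).
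\]
By \eqref{qx}, $\Qb[\Rb_{x_j}\mid\cS]\le1+\mb F_j$. So Lemma \ref{line}(b) gives
\begin{equation}\label{st2}
\lim_{j\to\infty}\limsup_n\frac1m\Eb\big|\Rb_u-\Eb[\Rb_u\mid\cF_j]\big|=0.
\end{equation}

\medskip\noindent\emph{Step 3: the conditional mean.}
Let $q_x^{[K]}$ be defined like $q_x$, with $p_x$ replaced by $\min(1,e^{-V(x)}/H^{[K]}_\ell)$. Let $\Q$ and $\Q^{[K]}$ be the probabilities defined as in \eqref{Qbar}, with weights proportional to $q_x$ and to $q_x^{[K]}$ respectively. By concavity of $p\mapsto1-(1-p)^s$,
\[
\frac{H_\ell^{[K]}}{H_\ell}\,q_x^{[K]}\le q_x\le q_x^{[K]}\le\min(1,se^{-V(x)}).
\]
Since $m\ge c\,\mb$, it follows that $\Q^{[K]}\le C\Qb$ and
\[
\|\Q-\Q^{[K]}\|_{\mathrm{TV}}\le C\,\Qb\big[\min(1,H_\ell-H^{[K]}_\ell)\big].
\]
By \eqref{rev} and Lemma \ref{line}(b), this tends to $0$ as $n\to\infty$ and then $K\to\infty$. The weight $q_x^{[K]}$ is symmetric in $\gamma_1,\dots,\gamma_{\ell-K}$, so Lemma \ref{gibbs} applies to $\Q^{[K]}$. Its conclusion therefore holds for $\Q$ as well.

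For $|v|=j$, the variable $\Eb[\Rb_v\mid\cF_j]$ is a function $h$ of the increments of $V$ along the ancestral line of $v$. The $\Q$-law of $(\gamma_1,\dots,\gamma_j)$ has density $h\,e^{\theta S_j+j\psi(\theta)}/m$ with respect to its $\Pb_\theta$-law. The convergence in total variation thus reads
\begin{equation}\label{st3}
\Eb\sum_{|v|=j}\Big|\frac{\Eb[\Rb_v\mid\cF_j]}m-e^{-\theta V(v)-j\psi(\theta)}\Big|\longrightarrow0 .
\end{equation}
Combining \eqref{st1}, \eqref{st2} and \eqref{st3} with the $L^1$ convergence in \eqref{nu} completes the proof.
\end{proof}

\subsection{Necessity of the upper condition}

\begin{proof}[Proof of Proposition \ref{P2}]
Suppose that \eqref{U} fails, and pass to a subsequence along which $\fL\Phi(s)\ge c$. By Lemma \ref{crit}, $\fL/\log s\to\infty$. Put $j=\lfloor\fL/4\rfloor$. We show that $\Sigma_j'/s\to0$ in $\Pb_1$-probability, which contradicts Lemma \ref{crit}.

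Let $\phi(y)=y-1+e^{-y}$ for $y\ge0$. This function is convex, increasing and $1$-Lipschitz, and $\phi(y)\asymp\min(y,y^2)$.

\medskip\noindent\emph{Step 1: reduction to one excursion.}
Let $Y_i$ be the number of vertices with generation in $I_n$ that excursion $i$ visits. Then $\E[Y_1]/\bL=\Eb_1[1/H_{U_n}]\to c_\infty$. By Lemma \ref{mean}, the nonnegative variable $\sum_{i\le s}Y_i-|\cD_n|$ has mean $o(s\bL)$. So $\sum_{i\le s}Y_i/(s\bL)\to c_\infty W_\infty$ in probability.

Put $Y=Y_1/(s\bL)$. By quenched independence, $\E^{\cE}[e^{-Y}]^s\to e^{-c_\infty W_\infty}$ in $\Pb$-probability. Hence $s\E^{\cE}[1-e^{-Y}]\to c_\infty W_\infty$ in $\Pb$-probability. Fatou's lemma gives $\liminf s\E[1-e^{-Y}]\ge c_\infty=\lim s\E[Y]$, that is,
\begin{equation}\label{n1}
s\,\E[\phi(Y)]\longrightarrow0 .
\end{equation}

\medskip\noindent\emph{Step 2: reduction to local times.}
Let $\mathsf n_u$ be the number of steps from $u^*$ to $u$ in the first excursion, and let $Z=\sum_{|u|=j}\mathsf n_u$. Let $\mathcal G$ be generated by $\cF_j$ and $(\mathsf n_u)_{|u|=j}$. Given $\mathcal G$, the walk in the subtree of $u\in\T_j$ consists of $\mathsf n_u$ excursions in a fresh copy of the environment. This is the branching property of edge local times \cite[Lemma 3.1]{AR}. Hence
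\[
\E[Y_1\mid\mathcal G]\ge\sum_{|u|=j}\ \sum_{\ell\in I_n,\ \ell\ge\fL/2}m(\mathsf n_u,\ell-j).
\]
The inner sum has at least $\bL/2$ terms, and in each of them $\ell-j\ge\fL/4$. Since $\fL/\log s\to\infty$, Lemma \ref{mean}, applied to single generations, gives $m(s,\ell-j)\ge c_\infty s/2$ for all these $\ell$ when $n$ is large. By concavity, $m(r,\ell-j)\ge c_\infty\min(r,s)/2$ for every integer $r\ge0$. Therefore
\[
\E[Y\mid\mathcal G]\ge\frac{c_\infty}4\,\frac{Z'}s,\qquad\text{where }Z'=\sum_{|u|=j}\min(\mathsf n_u,s).
\]
Jensen's inequality and \eqref{n1} give $s\E[\phi(Z'/s)]\to0$.

Under $\P^{\cE}$ and given $\mathsf n_u\ge1$, the variable $\mathsf n_u$ is geometric with mean $H_u$. So $\E^{\cE}[\mathsf n_u]=e^{-V(u)}$ and $\E^{\cE}[\mathsf n_u^2]\le2H_ue^{-V(u)}$. It follows that $\E[Z]=1$ and
\[
\E[Z-Z']\le\Eb_1[\min(1,2H/s)]\longrightarrow0.
\]
As $\phi$ is $1$-Lipschitz, $s\E[\phi(Z/s)]\to0$. With $\lambda=1-e^{-1/s}$, this means that
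\begin{equation}\label{n2}
\lambda^{-1}\,\E[1-e^{-Z/s}]\longrightarrow1 .
\end{equation}

\medskip\noindent\emph{Step 3: the recursion.}
Define $b_z=\lambda$ for $|z|=j$ and, for $|z|<j$,
\begin{equation}\label{rec}
b_z=\frac{B_z}{1+B_z},\qquad B_z=\sum_{y^*=z}\alpha_yb_y .
\end{equation}
A first-step decomposition shows that $b_e=1-\E^{\cE}[e^{-Z/s}]$. (With $\lambda=1$ instead, $b_e$ is the probability of reaching generation $j$ before $e^*$. Jensen's inequality then gives $\Eb[b_e]\le1/(j+1)$, which proves recurrence.)

For $|x|=j$ and $0\le i\le j$, let $P_i=\prod_{i\le r<j}(1+B_{x_r})$. Iterating \eqref{rec} gives $b_e=\lambda\sum_{|x|=j}e^{-V(x)}/P_0$. So \eqref{n2} becomes
\begin{equation}\label{n3}
\Eb_1[1-1/P_0]\longrightarrow0 .
\end{equation}
Put $d_i=P_i-P_{i+1}=B_{x_i}P_{i+1}=b_{x_i}P_i$ for $i<j$, and $d_j=0$. For $1\le i\le j$,
\[
d_{i-1}=B_{x_{i-1}}P_i\ge\sum_{y\in\cB_i}\alpha_yb_y+e^{-\zeta_i}d_i .
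\]
Iterating this inequality and summing, we find
\begin{equation}\label{n4}
P_0-1=\sum_{i<j}d_i\ge\sum_{i=1}^jH_{i-1}\sum_{y\in\cB_i}\alpha_yb_y .
\end{equation}

Let $b^{(r)}$ be the value at the root of the recursion \eqref{rec} run with depth $r$. Given $\cS$, for $y\in\cB_i$, the variable $b_y$ has the $\Pb$-law of $b^{(j-i)}$. Since $b_z\le B_z$, we have $b^{(r)}\le\lambda W_r$, and $\Eb[b^{(r)}]$ is nonincreasing in $r$. By \eqref{n2}, $\Eb[b^{(r)}]\ge3\lambda/4$ for all $r\le j$ when $n$ is large. Hence $\Eb[W_r\un_{\{b^{(r)}\ge\lambda/2\}}]\ge1/4$. As $(W_r)$ is uniformly integrable, $\Pb(b^{(r)}\ge\lambda/2)\ge c$ for all $r\le j$.

Finally, let $\varphi(t)=t/(1+t)$ and
\[
\Sigma''=\sum_{i=1}^jH_{i-1}\sum_{y\in\cB_i}\alpha_y\un_{\{b_y\ge\lambda/2\}}.
\]
Then $\Sigma''\le\Sigma'_j$ and $\Eb_1[\Sigma''\mid\cS]\ge c\,\Sigma'_j$. By \eqref{n4} and the concavity of $\varphi$, with the convention $0/0=0$,
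\[
\Eb_1[1-1/P_0]\ge\Eb_1\big[\varphi(\lambda\Sigma''/2)\big]\ge\Eb_1\Big[\frac{\Sigma''}{\Sigma_j'}\,\varphi(\lambda\Sigma_j'/2)\Big]\ge c\,\Eb_1\big[\varphi(\lambda\Sigma'_j/2)\big].
\]
Since $\lambda\sim1/s$, \eqref{n3} shows that $\Sigma_j'/s\to0$ in $\Pb_1$-probability. This is the required contradiction.
\end{proof}

\end{document}
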